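# The Minimum Area of a Planar Graph Drawing Is Hard to Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The outerplanarity of a planar graph is the standard lower bound for the size of its grid drawings. We ask how well this parameter, or any other that can be computed efficiently, predicts the size of the best drawing. We show that neither the minimum area nor the minimum height of a planar grid drawing can be approximated within a constant factor unless P = NP. Under the Exponential Time Hypothesis, they cannot be approximated within a factor $n^{c/\log\log n}$, for some $c>0$. This holds for triangulated graphs, for straight-line and for polyline drawings, and for a fixed or a free embedding. We also give triangulated graphs of maximum degree 8 and outerplanarity $O(\log n)$ that need area $\Omega(n^{1.26})$ with straight lines, but only $O(n\log n)$ with two bends per edge.

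## 1 Introduction

Every planar graph with $n$ vertices has a straight-line drawing on an $O(n)\times O(n)$-grid [9, 21], and some graphs need this much [11]. Many graphs have far smaller drawings, so one would like to know the size of the best drawing of a *given* graph. The usual lower bound is the *outerplanarity*, which counts the rounds needed to delete the graph by repeatedly removing the vertices of the outerface. (Section 2 has the definitions.) The bound rests on the following well-known fact.

**Observation 1.** *Suppose that a grid drawing contains $k+1$ disjoint cycles, each enclosing the next. Then the highest and lowest points of the first cycle are at least $2k$ rows apart.*

*Proof.* Each cycle attains its largest and smallest $y$-coordinate at grid points. For every cycle but the first, these points are strictly inside the previous cycle. ∎

With this application as one of their motivations, Biedl and Mondal [7] determined how large the outerplanarity can be. We study the converse question of how much such a lower bound says about the best drawing.

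Outerplanarity alone can be far off, since some 2-outerplanar graphs need quadratic area [2]. This has prompted a search for better parameters, such as pathwidth and homotopy height [5]. For restricted classes the search has led to constant-factor approximations, for example for the height of maximal outerplanar graphs [6]. The height can also be minimized exactly when it is bounded by a constant [12]. For the area of general planar graphs, we know of nothing substantially better than the trivial ratio $O(n)$.

Little was known to rule out good approximations. Krug and Wagner [18] proved that minimizing the area exactly is NP-hard, and Biedl [3] proved this for triangulated graphs with one edge removed. For the height, even NP-hardness was listed as open in [5]. Inapproximability is known for orthogonal compaction [1], but there the shape of the drawing is prescribed and edges may cross. Our main result is the following.

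> **C1.** Unless P = NP, no polynomial-time algorithm approximates the minimum area, or the minimum height, of a planar grid drawing within any constant factor. This holds for triangulated graphs, with or without bends, and with or without a prescribed outerface (Section 4).

Hence no parameter that is computable in polynomial time determines the area or the height up to a constant factor, unless P = NP. Stronger assumptions give a factor that is almost polynomial.

> **C2.** For every $\varepsilon>0$, the same problems have no $2^{(\log n)^{1-\varepsilon}}$-approximation unless NP has quasi-polynomial-time algorithms. Under the Exponential Time Hypothesis (ETH), they have no $n^{c/\log\log n}$-approximation, for some constant $c>0$ (Section 4).

The proof starts from the question of whether one horizontal line can cross all faces of a triangulated graph. If it can, then all faces can share the same rows. If it cannot, then some face gets at most half of the rows. Substituting the graph into its own faces turns this factor 2 into $2^d$.

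Several ingredients have precedents. Ravsky and Verbitsky [19] related lines in a drawing to long cycles in the dual graph, and Chaplick et al. [8] used this to obtain graphs whose vertices cannot be covered by few lines. Amplifying a gap by substituting an instance into itself was used for longest paths by Karger, Motwani and Ramkumar [16]. Bundles of parallel paths appear in the lower bounds of Biedl [2] and Frati [13]. We combine these with a drawing construction that keeps the width linear, which is needed to obtain a gap in the area.

Our hard instances have vertices of large degree, as do the 2-outerplanar graphs above. For bounded degree one might still hope that outerplanarity controls the area. Indeed, Dolev, Leighton and Trickey [11] showed that graphs of maximum degree 4 with $k$ peels can be laid out in area $O(nk)$ if edges may bend. We show, without any complexity assumption, that no such bound holds for straight-line drawings of bounded-degree graphs.

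> **C3.** There are triangulated graphs of maximum degree 8 and outerplanarity $O(\log n)$ for which every straight-line drawing has area $\Omega(n^{\log_3 4})$. They have drawings of area $O(n\log n)$ with two bends per edge (Section 5).

We are not aware of an earlier polynomial separation between straight-line area and polyline area for undirected planar graphs.

## 2 Definitions

A *drawing* is always a planar polyline drawing whose vertices and bends have integer coordinates. It is *straight-line* if it has no bends. Its *width* and *height* are the numbers of columns and rows in its bounding box, and its *area* is their product. The *span* of a cycle or a bounded face is the difference between the largest and the smallest $y$-coordinate on its boundary. All logarithms are binary.

A *triangulated graph* is a simple maximal planar graph. Its spherical embedding is unique up to reflection, so choosing a planar embedding amounts to choosing the outerface. The graph is *plane* if an outerface has been designated. The three vertices of this face are *outer*, and all other vertices and faces are *inner*. Unless we say otherwise, a drawing may use any face as its unbounded face.

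The first *peel* of a plane graph consists of the vertices on the outerface, and later peels are defined by deleting these and repeating. The *outerplanarity* is the smallest number of peels over all embeddings.

An algorithm has *ratio* $\rho(n)$ for a minimization problem if it always returns a value between the optimum and $\rho(n)$ times the optimum. This includes algorithms that return a drawing.

A *split* of a graph is a partition of its vertices into two classes that each induce a forest. Stein [22] showed that a triangulated graph has a split if and only if its dual is Hamiltonian. Together with the hardness of Hamiltonicity in 3-connected cubic planar graphs [14], this gives the first of three known results that we use.

**Theorem 2** [15]. *It is NP-complete to decide whether a triangulated graph has a split.*

**Theorem 3** [13]. *There is a constant $c>0$ such that every drawing of $K_{2,m}$ has width or height at least $cm$.*

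A *plane $st$-graph* is an acyclic plane digraph with one source $s$ and one sink $t$, both on the outerface. We treat its outerface as two faces, one on the left and one on the right. Every edge $e$ then has faces $\mathrm{left}(e)$ and $\mathrm{right}(e)$, and the arcs $\mathrm{left}(e)\to\mathrm{right}(e)$ form an acyclic digraph.

**Theorem 4** [23], see also [10, Chapter 4]. *In a plane $st$-graph, assign numbers $y$ to the vertices and $x$ to the faces such that $y(u)<y(v)$ and $x(\mathrm{left}(e))<x(\mathrm{right}(e))$ for every edge $e=u\to v$. Then the rectangles*
$$[x(\mathrm{left}(e)),\,x(\mathrm{right}(e))]\times[y(u),\,y(v)]$$
*tile a rectangle. Each vertex corresponds to a horizontal segment, lined from below by the rectangles of its incoming edges and from above by those of its outgoing edges, in the order of the embedding. Each face corresponds to a vertical segment, lined in the same way by the rectangles of its left and right boundary paths.*

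## 3 Toolbox

This section collects the constructions that are used in both Section 4 and Section 5.

### Filling faces

To *fill* an inner face $f$ with a plane triangulated graph $\Lambda$, identify the outer triangle of $\Lambda$ with the boundary of $f$, and place the rest of $\Lambda$ inside $f$. Filling a face of a triangulated graph gives a triangulated graph.

In a drawing of the result, call a copy of $\Lambda$ *enclosed* if the unbounded face is not one of its inner faces. An enclosed copy is drawn inside its outer triangle, and all copies nested within it are enclosed too. Among copies that fill different faces of the same graph, at most one is not enclosed.

We often fill with the *octahedron*. It has outer vertices $u_1,u_2,u_3$, an inner triangle $v_1v_2v_3$, and edges $u_iv_j$ for all $i\ne j$. We call $v_1v_2v_3$ its *center face*. The three faces with one outer vertex are its *corner faces*.

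### Splits

**Observation 5.** *In a split of a triangulated graph, every face has vertices of both classes, and each class induces a tree.*

*Proof.* No face lies within one class, since it is a cycle. If there are $N$ vertices, then each of the $2N-4$ faces has exactly two edges between the classes. So there are $2N-4$ such edges. The two forests have the remaining $N-2$ edges, hence two components in total. ∎

Thus every face has one vertex whose class differs from that of the other two. We call it the *lone vertex* of the face. The octahedron lets us move the lone vertex.

**Observation 6.** *For any $i\neq j$, the octahedron has a split in which $u_i$ is the lone vertex of the outerface and $v_j$ is the lone vertex of the center face.*

*Proof.* Let $k$ be the third index. The two classes induce the paths $u_i,v_k,v_i$ and $u_j,u_k,v_j$. ∎

### Levellings

A *levelling* of a plane triangulated graph assigns an integer $y(v)$ to each vertex such that

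- adjacent vertices get different values, and
- every inner vertex has a neighbour of smaller value and a neighbour of larger value.

Directing all edges towards larger values then gives a plane $st$-graph, where $s$ and $t$ are the lowest and the highest outer vertex.

For an integer $r\ge0$, a triangle *straddles $r$* if its three values are distinct, all have absolute value greater than $r$, and both signs occur. The next lemma shows that a split lets all faces share the rows between $-r$ and $r$.

**Lemma 7.** *Let $\Lambda$ be a plane triangulated graph with $q$ inner vertices and a split. Suppose that the outer vertices have values that straddle $r+q$, and that two outer vertices have the same sign exactly if they are in the same class. Then these values extend to a levelling of $\Lambda$ in which every face straddles $r$.*

*Proof.* Each class induces a tree and contains an outer vertex. So we can order the inner vertices such that each has a neighbour in its own class that is outer or comes earlier. In this order, give them the absolute values $r+q,r+q-1,\dots,r+1$, each with the sign of its class.

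Every inner vertex now has a neighbour of the same sign that is farther from 0. By Observation 5 it also has a neighbour of the opposite sign. One of these two neighbours is lower and the other is higher. All values are distinct and every face has both signs, so every face straddles $r$. ∎

If the inner faces of $\Lambda$ are filled and the values are extended to a levelling of each filling, then the result is a levelling of the whole graph. We can therefore apply Lemma 7 repeatedly, from the outside in.

### Thickening

Let $B$ be a plane triangulated graph with outer vertices $s,w,t$, and let $m(e)\ge3$ be an integer for each edge $e$. The *thickening* of $B$ is the following graph $G$.

1. Replace each edge $e=uv$ by $m(e)$ paths $u,a_i,b_i,v$, placed side by side. These are the *strands* of $e$. Add the edges $a_ia_{i+1}$, $b_ib_{i+1}$ and $a_ib_{i+1}$ for $1\le i<m(e)$.
2. Each face of $B$ has become a 9-gon with three vertices of $B$ as its corners. In each inner face $f$, *cut off* each corner by joining its two neighbours on the 9-gon. Then insert a vertex $z_f$ adjacent to all six vertices of the remaining hexagon.
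3. In the outerface, cut off only the corner $w$. The outer boundary now consists of two paths from $s$ to $t$. Add a vertex $p$ adjacent to all vertices of one path, and a vertex $p'$ adjacent to all vertices of the other. Add the edge $pp'$ such that $pp's$ is the outerface.

The graph $G$ is triangulated and has $n=\Theta(\sum_e m(e))$ vertices. Its definition does not refer to any levelling. This matters in the reduction, which must build $G$ without knowing one.

**Lemma 8.** *If $B$ has a levelling with $y(s)<y(w)<y(t)$, then $G$ has a straight-line drawing with outerface $pp's$, width $O(n)$ and height $O(y(t)-y(s))$.*

*Proof.* Multiply the levelling by 4 and direct all edges of $B$ upwards. Give the arc $\mathrm{left}(e)\to\mathrm{right}(e)$ length $m(e)+1$, and let $x(f)$ be the length of a longest path that ends at face $f$. Then
$$x(\mathrm{right}(e))-x(\mathrm{left}(e))\ge m(e)+1$$
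for every edge $e$, and all $x$-values are in $O(n)$. Take the tiling of Theorem 4 and derive three kinds of tiles from it.

- The tile of an edge is its rectangle, shrunk by one unit on each side.
- The tile of a vertex $v\ne s,t$ with segment $[x_1,x_2]\times\{y(v)\}$ is $[x_1+1,x_2-1]\times[y(v)-1,y(v)+1]$.
- The tile of an inner face $f$ with segment $\{x(f)\}\times[y_1,y_2]$ is $[x(f)-1,x(f)+1]\times[y_1+1,y_2-1]$.

Let $Q$ be the rectangle of the whole tiling, shrunk by one unit on each side. The new tiles partition $Q$. To see this, consider the margin that was removed from the rectangle of an edge. Apart from its four corner squares, its top and bottom parts go to the ends of the edge, and its left and right parts go to the incident faces. Each corner square corresponds to an incident vertex $v$ and face $f$. If it lies in $Q$, then it goes to $v$ when $v$ is the highest or lowest vertex of $f$, and to $f$ otherwise.

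The tile of an edge $e$ has at least $m(e)$ columns and positive height. Choose $m(e)$ of the columns, including the first and the last. Draw the middle edges $a_ib_i$ of the strands as vertical segments across the tile in these columns. The edges $a_ia_{i+1}$ and $b_ib_{i+1}$ then run along the top and bottom of the tile, and each $a_ib_{i+1}$ is the diagonal of an empty rectangle.

An edge that cuts off a corner $v$ of a face becomes a segment of length 2. It is horizontal if $v$ is the highest or lowest vertex of the face, and vertical otherwise. So the boundary of the tile of a vertex $v\ne s,t$ is exactly the cycle of neighbours of $v$ in $G$. Likewise, the boundary of the tile of an inner face $f$ is the cycle of neighbours of $z_f$. Each of these tiles is a rectangle with an interior grid point. Place $v$ or $z_f$ at such a point.

It remains to place $s,t,p,p'$. The strand vertices adjacent to $s$ form the bottom side of $Q$, and those adjacent to $t$ form the top side. Up to exchanging names, the strand vertices adjacent to $p$ form the left side, and those adjacent to $p'$ form the right side. Double all coordinates and translate, so that $Q=[-\alpha,\alpha]\times[-\beta,\beta]$ for integers $\alpha,\beta$. Set
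$$s=(0,-3\beta),\qquad t=(0,2\beta),\qquad p=(-4\alpha,3\beta),\qquad p'=(4\alpha,3\beta).$$
Each of these points sees its side of $Q$. The segment $ps$ crosses the line $y=-\beta$ at $x=-\tfrac43\alpha$, so it passes the corner of $Q$ on the outside. The segment $pt$ runs above $Q$ and below $pp'$. The same holds for $p'$ by symmetry. Hence the drawing is planar, with $\alpha=O(n)$ and $\beta=O(y(t)-y(s))$. ∎

Thickening also limits what bends can achieve. Call a drawing *tame* if every edge stays in the closed horizontal strip between its two ends.

**Lemma 9.** *Suppose that $m(e)>4R$ for all edges $e$. In any drawing of $G$ with at most $R$ rows, we can choose one strand per edge such that the chosen strands form a tame drawing of $B$.*

*Proof.* Fix an edge $uv$ of $B$, and call a strand *high* if it reaches above both $u$ and $v$. The highest point of a strand lies on a row. Among any three strands, one lies (except for its ends) strictly inside the cycle formed by the other two. If it is high, then its highest point is strictly lower than the highest point of that cycle. So no three high strands peak on the same row, and at most $2R$ strands are high. By symmetry, at most $2R$ strands reach below both $u$ and $v$. Choose any of the remaining strands. ∎

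## 4 Hardness of approximation

Fix a triangulated graph $\Gamma$ with $N\ge4$ vertices and an arbitrary outerface. Fix an integer $d\ge1$, and set $h:=dN$. We first build a graph whose number of rows depends on whether $\Gamma$ has a split, and then thicken it to obtain a gap in the area.

### The graphs $B_j$

Let $B_0$ consist of $h$ octahedra, each filling the center face of the previous one. For $j\ge1$, obtain $B_j$ as follows.

1. Take an octahedron and fill its center face with a second octahedron.
2. Fill the center face of the second octahedron with $\Gamma$.
3. Fill every inner face of $\Gamma$ with a copy of $B_{j-1}$.

### If $\Gamma$ has a split

In this case all copies of $B_0$ can use the same rows. Define $r_j:=3h+j(N+3)$.

**Claim 10.** *Assume that $\Gamma$ has a split. Then any values on the outer triangle of $B_j$ that straddle $r_j$ extend to a levelling of $B_j$.*

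*Proof.* The signs on the outer triangle determine a lone vertex. By Observation 6, the octahedron has a split that agrees with these signs, whichever vertex is lone. For $j=0$, apply Lemma 7 to the $h$ octahedra in turn. Each has three inner vertices, so $r_0=3h$ suffices.

Now let $j\ge1$, and fix a split of $\Gamma$. Observation 6 gives two choices for the lone vertex in the center face of the first octahedron. Each choice allows two of the three vertices in the center face of the second octahedron to be lone, and the two choices exclude different vertices. So we can split the octahedra such that the lone vertex of the second center face is the lone vertex of the outerface of $\Gamma$.

Apply Lemma 7 to the two octahedra and then to $\Gamma$. Together they have $3+3+(N-3)=N+3$ inner vertices. Hence every inner face of $\Gamma$ straddles $r_{j-1}$, and the claim follows by induction. ∎

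### If $\Gamma$ has no split

In this case every level of the construction doubles the span.

**Claim 11.** *Assume that $\Gamma$ has no split. In a tame drawing of $\Gamma$ whose outer triangle has span $\sigma$, some bounded face has span at most $\sigma/2$.*

*Proof.* Suppose that every bounded face has span greater than $\sigma/2$. Let $\ell$ be the horizontal line halfway between the highest and the lowest point of the drawing. Then every bounded face has points strictly above $\ell$ and points strictly below $\ell$.

Put the vertices strictly above $\ell$ into one class, and all others into a second class. Since the drawing is tame, a cycle within one class lies in a closed half-plane bounded by $\ell$. So does its interior, which contains a bounded face. This is impossible. Thus both classes induce forests, and $\Gamma$ has a split, a contradiction. ∎

**Claim 12.** *Assume that $\Gamma$ has no split. Then every tame drawing of $B_d$ has more than $2^dh$ rows.*

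*Proof.* We show by induction that the outer triangle of an enclosed copy of $B_j$ has span at least $2^{j+1}h$. For $j=0$ this is Observation 1, since $B_0$ has $h+1$ disjoint nested triangles.

For $j\ge1$, the copy of $\Gamma$ is drawn inside its outer triangle, and each of its inner faces holds an enclosed copy of $B_{j-1}$. So each inner face of $\Gamma$ has span at least $2^jh$. By Claim 11, the outer triangle of $\Gamma$ has span at least $2^{j+1}h$. The outer triangle of $B_j$ encloses it.

Finally, $\Gamma$ has at least three inner faces. Whichever face of $B_d$ is unbounded, some copy of $B_{d-1}$ is enclosed and has span at least $2^dh$. ∎

### The reduction

We can now prove the main theorem.

**Theorem 13.** *Let $\Gamma$ be a triangulated graph with $N\geq4$ vertices, let $d\ge1$, and let $h=dN$. In time $N^{O(d)}$ we can construct a plane triangulated graph $G$ with $n$ vertices, where $2^d\le n\le N^{O(d)}$, such that the following holds.*

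1. *If $\Gamma$ has a split, then $G$ has a straight-line drawing with its designated outerface, width $O(n)$ and height $O(h)$.*
2. *If $\Gamma$ has no split, then every drawing of $G$, with any outerface and any number of bends, has height greater than $2^dh$ and area $\Omega(2^dhn)$.*

*All hidden constants are independent of $\Gamma$ and $d$.*

*Proof.* Set $R:=2^dh$ and $M:=4R+1$. Choose one edge $e^*$ of $B_d$. Set $m(e^*):=M\cdot|E(B_d)|$, and $m(e):=M$ for all other edges. Let $G$ be the resulting thickening of $B_d$. Then $n=\Theta(m(e^*))$. We bound the size and the construction time in Section 4.1.

Suppose that $\Gamma$ has a split. Give the outer vertices $s,w,t$ of $B_d$ the values $-r_d-1$, $r_d+1$ and $r_d+2$. By Claim 10 these extend to a levelling. Since $r_d\le5h$, Lemma 8 gives the drawing required in (1).

Suppose that $\Gamma$ has no split, and consider any drawing of $G$. If it had at most $R$ rows, then by Lemma 9 it would contain a tame drawing of $B_d$, contrary to Claim 12. So its height exceeds $R$. Exchanging the two axes shows that its width exceeds $R$ as well.

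The strands of $e^*$ form a drawing of $K_{2,m(e^*)}$, if one inner vertex of each strand is regarded as a bend. By Theorem 3, the width or the height is $\Omega(m(e^*))=\Omega(n)$. The other dimension exceeds $R$, so the area is $\Omega(Rn)$. ∎

The drawing in (1) is of the most restrictive kind that we consider, and the bound in (2) holds for the most permissive kind. So one reduction covers all variants, which gives **C1** and **C2**.

**Corollary 14.** *Consider the problem of minimizing the area, or the height, of a straight-line or polyline drawing of a triangulated graph, with the outerface either prescribed or free. For each of these problems:*

1. *Unless P = NP, no polynomial-time algorithm has constant ratio.*
2. *Unless every problem in NP can be solved in quasi-polynomial time, no polynomial-time algorithm has ratio $2^{(\log n)^{1-\varepsilon}}$, for any fixed $0<\varepsilon<1$.*
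3. *Under ETH, there is a constant $c>0$ such that no polynomial-time algorithm has ratio $n^{c/\log\log n}$.*

*Proof.* By Theorem 13 there is a constant $C$ such that $\log n\le Cd\log N$, and such that the bounds on the optimum in its two cases differ by a factor of at least $2^{d-C}$. An algorithm with ratio $\rho(n)<2^{d-C}$ therefore decides whether $\Gamma$ has a split, in total time $N^{O(d)}$. This problem is NP-complete by Theorem 2, and we may assume that $N$ is large.

For (1), choose a constant $d>C+\log\rho$. The total time is polynomial.

For (2), choose $d=\lceil(\log N)^{1/\varepsilon}\rceil$. Then $\log N\le d^{\varepsilon}$, so
$$\log\rho(n)\le(Cd^{1+\varepsilon})^{1-\varepsilon}=O(d^{1-\varepsilon^2})<d-C.$$
The total time is quasi-polynomial.

For (3), note that 3-SAT reduces to the split problem in polynomial time. So ETH implies that, for some $\gamma>0$, the split problem cannot be solved in time $2^{O(N^{2\gamma})}$. Choose $d=\lceil N^{\gamma}\rceil$ and $c=\gamma/(2C)$. Since $n\ge2^d$, we have $\log\log n\ge\gamma\log N$. Hence
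$$\log\rho(n)=\frac{c\log n}{\log\log n}\le\frac{cCd}{\gamma}=\frac d2<d-C.$$
The total time is $2^{O(N^\gamma\log N)}$, a contradiction. ∎

### Discussion

The outerplanarity of $G$ is $\Theta(h)$ in both cases of Theorem 13. For the lower bound, every embedding has an enclosed copy of $B_0$, which gives $h+1$ disjoint nested cycles in $G$. For the upper bound, every vertex of $B_d$ is within distance $d(N-1)+h$ of the outer triangle. Thickening turns edges into paths of length 3, so every vertex of $G$ is within distance $O(h)$ of the outerface.

Thus the lower bound on the height given by the outerplanarity is tight up to a constant factor in the first case, and off by a factor $\Omega(2^d)$ in the second. It is hard to tell which case applies.

Flat visibility representations and straight-line drawings have the same minimum height [4]. So the results for the height apply to these representations too.

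### 4.1 Size and run-time

Let $q_j$ be the number of inner vertices of $B_j$. Then $q_0=3h\ge3N$, and
$$q_j=(N+3)+(2N-5)\,q_{j-1}\le2N\,q_{j-1}.$$
So $B_d$ has $O(h(2N)^d)$ vertices and edges. Since $M=\Theta(2^dh)$,
$$2^d\le n=O\big(h^2(4N)^d\big)=N^{O(d)}.$$
Filling and thickening are local operations on the embedding, so $G$ can be written down in time polynomial in $n$. Neither operation needs to know whether $\Gamma$ has a split.

## 5 Outerplanarity and straight-line area

In Section 4 each level of the recursion lost a constant fraction of the rows. For straight-line drawings, we can also make each level lose a constant fraction of the area, and this needs no vertices of large degree.

Ringel [20] observed that the face areas of the octahedron cannot be prescribed arbitrarily; see also Kleist [17]. We need the following quantitative form. Its proof follows the classical argument for a triangle inscribed in another triangle.

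**Lemma 15.** *In a straight-line drawing of the octahedron with outer triangle $u_1u_2u_3$, some corner face has at most a quarter of the area of that triangle.*

*Proof.* Normalize the area of the outer triangle to 1. Use barycentric coordinates $v_j=\sum_i\lambda_{ji}u_i$, where $\lambda_{ji}>0$ and $\sum_i\lambda_{ji}=1$. The corner face $u_1v_2v_3$ has area
$$|\lambda_{23}\lambda_{32}-\lambda_{22}\lambda_{33}|.$$
The neighbours of $u_1$ appear in the order $u_2,v_3,v_2,u_3$. Hence $\lambda_{33}/\lambda_{32}<\lambda_{23}/\lambda_{22}$, and this area is less than $\lambda_{23}\lambda_{32}$. In the same way, the other two corner faces have areas less than $\lambda_{13}\lambda_{31}$ and $\lambda_{12}\lambda_{21}$. The product of the three areas is therefore less than
$$(\lambda_{12}\lambda_{13})(\lambda_{21}\lambda_{23})(\lambda_{31}\lambda_{32}).$$
Each bracket is a product of two positive numbers whose sum is at most 1, so it is at most $\tfrac14$. ∎

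**Theorem 16.** *For every $d\ge1$ there is a triangulated graph $S_d$ with $n=3^{d+1}$ vertices, maximum degree at most 8 and outerplanarity $O(\log n)$, such that*

1. *every straight-line drawing of $S_d$ has area at least $\tfrac1{16}n^{\log_34}$, and*
2. *$S_d$ has a drawing of area $O(n\log n)$ with at most two bends per edge.*

*Proof.* Let $S_0$ be a triangle. For $j\ge1$, take an octahedron and fill its center face with a second octahedron. Obtain $S_j$ by filling the three corner faces of the second octahedron with copies of $S_{j-1}$.

The number of inner vertices satisfies $q_0=0$ and $q_j=6+3q_{j-1}$, so $S_d$ has $3^{d+1}$ vertices. Each vertex has degree 4 in the octahedron that creates it. It lies on at most two faces of that octahedron or the next one that are then filled, and each filling adds at most two neighbours. So the maximum degree is at most 8. Every vertex is within distance $2d$ of the outer triangle, so there are at most $2d+1$ peels.

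For (1), we show by induction that the outer triangle of an enclosed copy of $S_j$ has area at least $\tfrac12\cdot4^j$. For $j=0$ this holds because the corners are grid points. For $j\ge1$, each corner face of the second octahedron holds an enclosed copy of $S_{j-1}$. By Lemma 15, that octahedron has area at least $4\cdot\tfrac12\cdot4^{j-1}$, and it lies inside the outer triangle of $S_j$.

In any drawing of $S_d$, some copy of $S_{d-1}$ is enclosed. A rectangle that contains a triangle has at least twice its area. So the drawing has area at least $4^{d-1}=\tfrac1{16}n^{\log_34}$.

For (2), give the outer vertices the values $-6d-1$, $6d+1$ and $6d+2$. Using the splits of Observation 6, apply Lemma 7 to all octahedra from the outside in. Every chain of nested octahedra has length at most $2d$, so this yields a levelling of $S_d$. Thicken $S_d$ with $m(e)=3$ for all edges, and apply Lemma 8. Keeping one strand per edge leaves a drawing of $S_d$ with at most two bends per edge, width $O(n)$ and height $O(d)$. ∎

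Since $\log_34>1.26$, this proves **C3**.

## 6 Remarks

Our lower bound on the approximation ratio is almost polynomial, but it is not polynomial. Each level of the reduction multiplies the size by $\Theta(N)$ and the gap only by 2. Is it NP-hard to approximate the area within $n^{\varepsilon}$ for some $\varepsilon>0$, or is there an algorithm with ratio $n^{o(1)}$? The same question is open for the height.

The reduction also relies on large degrees, which force one side of the drawing to be long. It says nothing about the area of bounded-degree graphs, or about the smallest square grid. Theorem 16 shows that outerplanarity does not settle the first of these. What is the largest exponent $\alpha$ for which bounded-degree graphs of outerplanarity $O(\log n)$ can require straight-line area $n^{\alpha-o(1)}$?
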